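\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathsf{L}}}
\newcommand{\llam}{\mathsf{L}\Lambda}
\newcommand{\rgam}{\mathsf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
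\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\FPD}{FPD}
\DeclareMathOperator{\FFD}{FFD}
\DeclareMathOperator{\fpd}{fpd}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Bass--Raynaud--Gruson Theorem for DG rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We compute the big finitistic projective dimension of a commutative
  DG ring $A$ with noetherian homology ring: It is the maximum of
  $\dim \hh_0(A)/\q+\depth A_\q$ over the minimal prime ideals $\q$ of
  $\hh_0(A)$. For DG rings with bounded homology this closes the gap
  between the bounds of Bird, Shaul, Sridhar, and Williamson, and it
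  settles the problem, left open by their work, of when the small and
  big finitistic dimensions of a local DG ring agree. Degreewise finite
  generation of the homology is not enough: both dimensions can then be
  infinite, even if $\hh_0(A)=\ZZ$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The big finitistic dimension $\FPD(R)$ of a ring $R$ is the supremum of
the projective dimensions that are finite; restricting to finitely
generated modules gives the small finitistic dimension $\fpd(R)$. Work
of Bass \cite{Bas62} and of Raynaud and Gruson \cite{RG}, together with
the Auslander--Buchsbaum equality, shows:
\begin{enumerate}
\item For a commutative noetherian ring $R$ one has $\FPD(R)=\dim R$.
  If $R$ is local, then $\fpd(R)=\FPD(R)$ holds if and only if $R$ is
  Cohen--Macaulay.
\end{enumerate}

Now let $A$ be a commutative DG ring, concentrated in nonnegative
homological degrees, such that $R=\hh_0(A)$ is noetherian and $\hh(A)$
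is a finitely generated $R$-module. Koszul complexes are the basic
examples. Write $\amp A$ for the highest degree in which $A$ has
homology. Bird, Shaul, Sridhar, and Williamson defined finitistic
dimensions in this setting, see \ref{chk:dims}, and proved
\cite[Theorem 7.2]{BSSW}:
\begin{enumerate}\setcounter{enumi}{1}
\item If $\dim R$ is finite, then one has
  $\dim R-\amp A\leq\FPD(A)\leq\dim R$.
\end{enumerate}
They showed by examples that both bounds are attained. For local $A$
they asked \cite[Remark 7.7]{BSSW} if the equality $\fpd(A)=\FPD(A)$
characterizes the DG rings that are local-Cohen--Macaulay in the sense
of Shaul \cite{Sha}. Ferraro \cite{Fer} recently showed that it does
not:
\begin{enumerate}\setcounter{enumi}{2}
\item For all $d,a\geq1$ there is a local-Cohen--Macaulay DG ring $A$
  with $\fpd(A)=d-a$ and $\FPD(A)=d$.
\end{enumerate}
Thus neither half of (1) has had a counterpart for DG rings: the value
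of $\FPD(A)$ was not known, nor was it known when it equals $\fpd(A)$.
We solve both problems. With $\Min R$ denoting the set of minimal prime
ideals, the answers are:
\begin{enumerate}\setcounter{enumi}{3}
\item One has $\FPD(A)=\max\{\dim R/\q-\amp A_\q\mid\q\in\Min R\}$.
\item If $R$ is local, then $\fpd(A)=\FPD(A)$ holds if and only if $A$
  is local-Cohen--Macaulay and every $\q$ in $\Min R$ satisfies
  \[\amp A-\amp A_\q=\dim R-\dim R/\q\:.\]
\end{enumerate}
The conditions in (5) hold for all local Gorenstein DG rings. In
\cite{BSSW} the equality $\FPD(A)=\dim R-\amp A$ was obtained for those
with $R$ Gorenstein as well.

The main result, Theorem \ref{thm:main}, is more general than (4). It
only requires the graded ring $\hh(A)$ to be noetherian, so $A$ may
have unbounded homology; the term $-\amp A_\q$ is then replaced by
$\depth A_\q$. Example \ref{exa:infinite} shows that this hypothesis
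cannot be weakened to finite generation of each $R$-module $\hh_i(A)$.
Statement (5) is part of Theorem~\ref{thm:equal}.

For the lower bound in (4) we follow Bass's construction \cite{Bas62}
of modules of large projective dimension. It was adapted to DG rings in
\cite[Section 6]{BSSW}, and Ferraro \cite{Fer} applied it to a single
irreducible component in his examples. The upper bound in (2) is proved
in \cite{BSSW} with dualizing DG modules and descent. We use instead an
estimate for projective dimension that treats one prime ideal at a
time, and which comes from the study of derived complete complexes.

\section{Projective dimension and depth}

\noindent
In this paper $R$ is a nonzero commutative noetherian ring, and $k(\p)$
is the residue field at a prime ideal $\p$. This section provides the
three inequalities that make up the upper bound in
Theorem~\ref{thm:main}. The first one concerns complexes over $R$.

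\begin{chunk}
  Complexes and DG modules are indexed homologically, and $\Sigma$ is
  the shift. We write $\sup X$ and $\inf X$ for the supremum and
  infimum of $\{i\mid\hh_i(X)\ne0\}$. For an $R$-complex $X$ set
  \begin{align*}
    \pd_RX&=\sup\{i\mid\Ext^i_R(X,N)\ne0\text{ for some $R$-module }N\}\:,\\
    \fd_RX&=\sup\{i\mid\Tor_i^R(N,X)\ne0\text{ for some $R$-module }N\}\:.
  \end{align*}
  Passing to character modules, one sees that $\fd_RX\leq\pd_RX$ holds.
\end{chunk}

\begin{chunk}\label{chk:tools}
  Two known results are needed. First, every flat module over a
  commutative noetherian ring $S$ has projective dimension at most
  $\dim S$; see Jensen \cite[Proposition 6]{Jen} and Raynaud and Gruson
  \cite[Seconde partie, 3.2.6 and 3.2.7]{RG}.

  Second, let $I$ be an ideal in $R$ and $K$ the Koszul complex on a
  sequence of generators of $I$. The derived torsion functor $\rgam_I$
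  and the derived completion functor $\llam^I$ are related by
  $\RHom_R(\rgam_IX,N)\simeq\llam^I\RHom_R(X,N)$; see
  \cite[Theorem (0.3)]{AJL}. Thus a complex of the form
  $Z=\RHom_R(\rgam_IX,N)$ is derived $I$-complete, and Foxby and
  Iyengar's \cite[Theorem 4.1]{FI} gives
  \begin{equation}\label{eq:width}
    \inf Z=\inf\llam^IZ=\inf(K\otimes_RZ)\:.
  \end{equation}
\end{chunk}

The next proof uses the filtration by dimension of supports that
underlies the Cousin complex; see \cite[Chapter IV]{Har}. Nakamura and
Yoshino \cite{NY} use a related decomposition to recover the bound for
flat modules quoted above.

\begin{theorem}\label{thm:local}
  Assume that $\dim R$ is finite. For every $R$-complex $X$ with
  bounded homology there is an inequality
  \[
    \pd_RX\leq\sup\{\,\sup(k(\p)\lotimes_RX)+\dim R/\p\mid\p\in\Spec R\,\}\:.
  \]
\end{theorem}

\begin{proof}
  Let $n$ be an integer that bounds the right-hand side from above, and
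  let $N$ be an $R$-module. We must prove $\inf\RHom_R(X,N)\geq-n$.

  Choose an injective resolution $J$ of $X$ with $J_i=0$ for $i\gg0$.
  Let $J^{(j)}$ be the subcomplex of elements whose support has
  dimension at most $j$. One has $J^{(-1)}=0$ and $J^{(\dim R)}=J$, and
  localization induces isomorphisms of complexes
  \[
    J^{(j)}/J^{(j-1)}\;\cong\bigoplus_{\dim R/\p=j}\Gamma_\p(J_\p)\:.
  \]
  Indeed, bijectivity can be checked on the indecomposable injective
  modules, where it is clear. It therefore suffices to prove
  $\inf\RHom_R(Y,N)\geq-n$ for each of the complexes
  $Y=\Gamma_\p(J_\p)\simeq\rgam_\p(X_\p)$.

  Fix $\p$ and set $S=R/\p$. As $S$ is $\p$-torsion, one has
  \[
    S\lotimes_RY\simeq\rgam_\p(S)\lotimes_RX_\p\simeq k(\p)\lotimes_RX
    \simeq\bigoplus_i\Sigma^iV_i\:,
  \]
  where each $V_i$ is a $k(\p)$-vector space, and $V_i=0$ holds for
  $i>n-\dim S$. The $S$-modules $V_i$ are flat, so by \ref{chk:tools}
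  they have projective dimension at most $\dim S$. For every $S$-module
  $L$, adjunction now yields
  \begin{equation}\label{eq:L}
    \inf\RHom_R(Y,L)=\inf\prod_i\Sigma^{-i}\RHom_S(V_i,L)\geq-n\:.
  \end{equation}
  With $K$ the Koszul complex on generators of $\p$, one gets
  \begin{align*}
    \inf\RHom_R(Y,N)&=\inf(K\otimes_R\RHom_R(Y,N))\\
                    &=\inf\RHom_R(Y,K\otimes_RN)\\
                    &\geq-n\:.
  \end{align*}
  The first equality is \eqref{eq:width}, and the second holds because
  $K$ is a finite free complex. The inequality follows from
  \eqref{eq:L}, since the homology of $K\otimes_RN$ consists of
  $S$-modules in finitely many nonnegative degrees.
\end{proof}

\begin{chunk}\label{chk:setup}
  From here on, except in Example \ref{exa:infinite}, we let
  $A=\bigoplus_{i\geq0}A_i$ be a graded-commutative DG ring, with
  $a^2=0$ for $a$ of odd degree, such that
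  \begin{center}
    \emph{the graded ring $\hh(A)$ is noetherian and $\hh_0(A)=R$.}
  \end{center}
  Thus $\hh(A)$ is a finitely generated $R$-algebra. It is bounded if
  and only if it is finitely generated as an $R$-module, which is the
  setting of \cite{BSSW}; in that case one has $\amp A=\sup A$.

  Modules over $R$ are DG $A$-modules via $A\to R$. Soft truncations of
  DG $A$-modules are DG $A$-modules, so a DG module with bounded
  homology is built in finitely many steps from shifts of its homology
  modules. When elements of $R$ act on DG modules, they do so through
  chosen lifts to $A_0$. For $f\in R$ and $\p\in\Spec R$ the
  localizations $M_f$ and $M_\p$ are formed over $A_0$; their homology
  is $\hh(M)_f$ and $\hh(M)_\p$. Set
  \[
    \depth A_\p=-\sup\RHom_{A_\p}(k(\p),A_\p)\:.
  \]
\end{chunk}

\begin{chunk}\label{chk:dims}
  For a DG $A$-module $M$ set
  \[
    \pd_AM=\pd_R(R\lotimes_AM)\quad\text{and}\quad
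    \fd_AM=\fd_R(R\lotimes_AM)\:.
  \]
  By adjunction these numbers record the vanishing of $\Ext^i_A(M,N)$
  and $\Tor_i^A(N,M)$ for $R$-modules $N$, and they agree with the
  dimensions used in \cite{BSSW}; see \cite[Corollary 2.3]{BSSW}. As in
  \cite[Definition 7.1]{BSSW} set
  \[
    \FPD(A)=\sup\{\pd_AM-\sup M\mid
    \hh(M)\ne0\text{ is bounded and }\pd_AM<\infty\}\:.
  \]
  Requiring $\hh(M)$ to be finitely generated over $R$ defines
  $\fpd(A)$, and replacing $\pd$ with $\fd$ defines $\FFD(A)$. Notice
  that if $\hh(M)$ is bounded and $\fd_AM$ is finite, then
  $R\lotimes_AM$ has bounded homology.
\end{chunk}

\begin{chunk}\label{chk:koszul}
  Let $M$ be a DG $A$-module. For a cycle $z\in A$ of even degree
  $|z|\geq0$, let $K(z;M)$ be the cone of $z\colon\Sigma^{|z|}M\to M$.
  Iteration defines $K(\bz;M)\cong K(\bz;A)\otimes_AM$ for a sequence
  $\bz=z_1,\ldots,z_e$ of such cycles. Set $\|\bz\|=\sum_i(|z_i|+1)$.
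  The construction and the long exact homology sequences yield the
  following facts.
  \begin{itemize}
  \item[(a)] One has $\sup K(\bz;M)\leq\|\bz\|+\sup M$.
  \item[(b)] If each $z_i$ acts as zero on $M$, then $K(\bz;M)$ is a
    finite direct sum of shifts $\Sigma^jM$, and the largest $j$ that
    occurs is $\|\bz\|$.
  \item[(c)] A power of each $z_i$ annihilates $\hh(K(\bz;M))$. This
    $\hh(A)$-module is finitely generated if $\hh(M)$ is so.
  \item[(d)] For $x\in R$ there is an injection
    $\hh(M)/x\hh(M)\to\hh(K(x;M))$ of graded $R$-modules. It is
    bijective if $x$ is not a zero divisor on $\hh(M)$.
  \end{itemize}

  Fix a sequence $\by$ of cycles of positive even degree such that
  $\hh(A)$ is module-finite over the $R$-subalgebra generated by their
  classes. If $\hh(A)$ is bounded, then we take $\by$ to be empty. Set
  \[
    C=K(\by;A)\quad\text{and}\quad c=\|\by\|\:.
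  \]
  One has $\hh_0(C)=R$, and by (c) the $R$-module $\hh(C)$ is finitely
  generated.
\end{chunk}

The next lemma adapts the depth sensitivity of Koszul complexes and the
Auslander--Buchsbaum equality to our setting; for complexes over rings
compare \cite[Theorems 2.1 and 2.4]{FI}.

\begin{lemma}\label{lem:ab}
  Let $\p$ be a prime ideal in $R$.
  \begin{itemize}
  \item[(a)] If $\p$ is minimal over the ideal generated by
    $\bx=x_1,\ldots,x_e$, then one has
    \[\depth A_\p=c+e-\sup K(\bx;C)_\p\:.\]
    In particular, $\depth A_\p$ is an integer.
  \item[(b)] For every DG $A$-module $M$ with bounded homology and
    finite flat dimension one has
    \[\sup(k(\p)\lotimes_AM)\leq\depth A_\p+\sup M\:.\]
  \end{itemize}
\end{lemma}

\begin{proof}
  Localization at $\p$ leaves $k(\p)\lotimes_AM$ unchanged and
  increases neither $\sup M$ nor the flat dimension. We may thus assume
  that $R$ is local with maximal ideal $\p$ and residue field $k$.
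  Choose $\bx$ as in (a) and set $K=K(\bx;C)$. By \ref{chk:koszul}(c)
  the $R$-module $\hh(K)$ has finite length, and $\hh_0(K)=R/(\bx)$ is
  nonzero. Set $s=\sup K$.

  (a) There are equalities
  \[
    s=\sup\RHom_A(k,K)=\sup K(\bx,\by;\RHom_A(k,A))=c+e-\depth A\:.
  \]
  The first holds as $\RHom_A(k,K)$ has no homology above degree $s$,
  while its homology in degree $s$ is $\Hom_R(k,\hh_s(K))\ne0$. The
  second holds as $\RHom_A(k,-)$ commutes with cones. The third follows
  from \ref{chk:koszul}(b), since $A$ acts on $\RHom_A(k,A)$
  through~$k$.

  (b) Set $t=\sup(k\lotimes_AM)$. One has $t\leq\fd_AM$, so we may
  assume that $t$ is an integer. For an $R$-module $N$ of finite
  length, induction on the length gives $\Tor^A_i(N,M)=0$ for $i>t$. If
  $N$ is nonzero, an embedding $k\to N$ therefore induces an embedding
  of $\Tor_t^A(k,M)\ne0$ into $\Tor_t^A(N,M)$. Consider the truncation
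  triangle $\Sigma^s\hh_s(K)\to K\to K'$. The homology of $K'$ has
  finite length and lies in degrees less than $s$, so
  $\sup(K'\lotimes_AM)<s+t$ holds. It follows that
  \[
    \hh_{s+t}(K\lotimes_AM)\cong\Tor^A_t(\hh_s(K),M)\ne0\:.
  \]
  Now \ref{chk:koszul}(a) yields $s+t\leq c+e+\sup M$, which by part
  (a) is the desired inequality.
\end{proof}

\begin{chunk}\label{chk:min}
  For $\q\in\Min R$ one can take $\bx$ to be empty in
  Lemma~\ref{lem:ab}(a) to get
  \begin{equation}\label{eq:min}
    \depth A_\q=c-\sup C_\q\:.
  \end{equation}
  If $\hh(A)$ is bounded, then this reads $\depth A_\q=-\amp A_\q$.
\end{chunk}

The last of the three inequalities is a DG version of Bass's
\cite[Lemma (3.1)]{Bas63}.

\begin{proposition}\label{prp:bass}
  For prime ideals $\q\subseteq\p$ in $R$ one has
  \[\dim R/\p+\depth A_\p\leq\dim R/\q+\depth A_\q\:.\]
\end{proposition}

\begin{proof}
  Let $\bw=w_1,\ldots,w_e$ generate $\q$, and let $\bx=x_1,\ldots,x_h$
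  be elements of $\p$ that map to a system of parameters for
  $R_\p/\q R_\p$. One has
  \begin{align*}
    \depth A_\p&=c+e+h-\sup K(\bx,\bw;C)_\p\\
               &\leq c+e+h-\sup K(\bw;C)_\p\\
               &\leq c+e+h-\sup K(\bw;C)_\q\\
               &=h+\depth A_\q\:.
  \end{align*}
  Both equalities hold by Lemma~\ref{lem:ab}(a). The first inequality
  follows from \ref{chk:koszul}(d) and Nakayama's Lemma, and the second
  from exactness of localization. To finish, use that
  $h+\dim R/\p\leq\dim R/\q$ holds.
\end{proof}

\section{The finitistic dimensions of a DG ring}

\noindent
We begin with the DG modules that realize the upper bound. Recall that
a sequence $x_1,\ldots,x_i$ is weakly regular on a module $H$ if each
$x_j$ is not a zero divisor on $H/(x_1,\ldots,x_{j-1})H$.

\begin{lemma}\label{lem:sequence}
  Let $\q$ be in $\Min R$, let $H$ be a finitely generated $R$-module
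  with $H_\q\ne0$, and let $n$ be an integer with
  $1\leq n\leq\dim R/\q$. There exist a prime ideal $\p\supseteq\q$, a
  sequence $\bx=x_1,\ldots,x_{n-1}$ in $\p$, and an element $f\notin\p$
  such that $H_f\to H_\q$ is injective, $\bx$ is weakly regular on
  $H_f$, and $f$ is not a unit modulo $\p$.
\end{lemma}

\begin{proof}
  For $0\leq i\leq n-1$ we construct a prime ideal $\p\supseteq\q$, an
  element $f\notin\p$, and a sequence $\bx=x_1,\ldots,x_i$ in $\p$ that
  is weakly regular on $H_f$, such that one has
  \[
    \dim R/\p\geq n-i\:,\quad\Ass_RH_f=\{\q\}\:,\quad\text{and}\quad
    \Ass_R(H/\bx H)_f=\{\p\}\:.
  \]
  For $i=0$ take $\p=\q$. By minimality, $\q$ is associated to $H$ and
  contains no other associated prime of $H$. Let $f\notin\q$ be an
  element that lies in all the others.

  Assume that $\p$, $f$, and $\bx$ have been found for some
  $i\leq n-2$. There is a chain $\p\subsetneq\p_1\subsetneq\p_2$ of
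  prime ideals with $\dim R/\p_2\geq n-i-2$. The local domain
  $(R/\p)_{\p_2}$ has dimension at least $2$, so it has infinitely many
  prime ideals of height one, and only finitely many of them contain
  $f$. Hence there is a prime ideal $\p'$ with
  $\p\subsetneq\p'\subsetneq\p_2$ and $f\notin\p'$ such that $\p'/\p$
  has height one. It satisfies $\dim R/\p'\geq n-i-1$. Choose $x_{i+1}$
  in $\p'\setminus\p$; it is not a zero divisor on $G=(H/\bx H)_f$. The
  prime ideal $\p'R_f$ is minimal in the support of the finitely
  generated $R_f$-module $G/x_{i+1}G$. Thus $\p'$ belongs to
  $\Ass_R(G/x_{i+1}G)$, and some element $g\notin\p'$ lies in all other
  members of this finite set. Now $\p'$, $fg$, and
  $x_1,\ldots,x_{i+1}$ meet the requirements for $i+1$.

  For $i=n-1$ the ideal $\p$ is properly contained in a maximal ideal
  $\m$. Multiplying $f$ by an element of $\m\setminus\p$ preserves the
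  conditions above and makes $f$ a nonunit modulo $\p$. Finally,
  $\Ass_RH_f=\{\q\}$ implies that $H_f\to H_\q$ is injective.
\end{proof}

\begin{lemma}\label{lem:lower}
  Let $\q$ be in $\Min R$ and $n$ be an integer with
  $0\leq n\leq\dim R/\q$. There is a DG $A$-module $M$ of finite
  projective dimension with $\hh(M)\ne0$ bounded, such that
  \[
    \pd_AM-\sup M\geq n+\depth A_\q\quad\text{and}\quad
    \fd_AM\geq\pd_AM-1\:.
  \]
\end{lemma}

\begin{proof}
  If $\dim R/\q=0$ holds, then $R_\q$ is a direct factor of $R$. Take
  $M=C_\q$. By \ref{chk:koszul}(b) one has $\pd_AM=c=\fd_AM$, and the
  claim follows from \eqref{eq:min}.

  In the remaining case it is enough to treat $n\geq1$. Apply
  Lemma~\ref{lem:sequence} to $H=\hh(C)$ and set $M=K(\bx;C_f)$. By
  \ref{chk:koszul}(d) one has $\hh(M)\cong H_f/\bx H_f$, and the
  component in degree $0$ is $(R/(\bx))_f\ne0$. Since $H_f$ embeds into
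  $H_\q$, one gets from \eqref{eq:min}
  \begin{equation}\label{eq:supM}
    \sup M\leq\sup C_f=\sup C_\q=c-\depth A_\q\:.
  \end{equation}
  The complex $R\lotimes_AM\simeq K(\bx,\by;R_f)$ consists of free
  $R_f$-modules in degrees $0$ through $c+n-1$. As $\pd_RR_f\leq1$
  holds, one has $\pd_AM\leq c+n$.

  Set $S=R/\p$. By \ref{chk:koszul}(b) the $S$-complex $S\lotimes_AM$
  has $\Sigma^{c+n-1}S_f$ as a direct summand. This gives
  $\fd_AM\geq c+n-1$, and it shows that $\Ext^1_S(S_f,N)$ is a direct
  summand of $\Ext_A^{c+n}(M,N)$ for every $S$-module $N$. As $f$ is a
  nonunit in the noetherian domain $S$, Krull's Intersection Theorem
  yields $\bigcap_jf^jP=0$ for every projective $S$-module $P$. The
  nonzero module $S_f=fS_f$ is, therefore, not projective, so
  $\Ext^1_S(S_f,N)$ is nonzero for some $N$. Thus $\pd_AM=c+n$ holds,
  and \eqref{eq:supM} finishes the proof.
\end{proof}

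\begin{theorem}\label{thm:main}
  Let $A$ be a commutative DG ring with $\hh(A)$ noetherian, as in
  \ref{chk:setup}, and $R=\hh_0(A)$. There is an equality
  \[
    \FPD(A)=\max\{\dim R/\q+\depth A_\q\mid\q\in\Min R\}\:,
  \]
  and every DG $A$-module $M$ with bounded homology and finite flat
  dimension satisfies $\pd_AM\leq\FPD(A)+\sup M$, provided that
  $\hh(M)\ne0$. If $\hh(A)$ is bounded, then one has
  \[
    \FPD(A)=\max\{\dim R/\q-\amp A_\q\mid\q\in\Min R\}\:.
  \]
\end{theorem}

\begin{proof}
  Denote the first maximum by $\delta$. Lemma~\ref{lem:lower} gives
  $\FPD(A)\geq\delta$. If $\dim R$ is infinite, then so is $\dim R/\q$
  for one of the finitely many minimal primes, and both $\delta$ and
  $\FPD(A)$ are infinite. Assume that $\dim R$ is finite. For $M$ as in
  the statement one has
  \begin{align*}
    \pd_AM&\leq\sup\{\,\sup(k(\p)\lotimes_AM)+\dim R/\p\mid\p\in\Spec R\,\}\\
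          &\leq\sup\{\,\depth A_\p+\dim R/\p\mid\p\in\Spec R\,\}+\sup M\\
          &=\delta+\sup M\:.
  \end{align*}
  The first inequality is Theorem~\ref{thm:local} applied to
  $R\lotimes_AM$, the second is Lemma~\ref{lem:ab}(b), and the equality
  follows from Proposition~\ref{prp:bass}. Finite projective dimension
  implies finite flat dimension, so $\FPD(A)\leq\delta$ holds. The last
  assertion follows from \ref{chk:min}.
\end{proof}

\begin{corollary}
  One has $\FFD(A)=\sup\{\depth A_\p\mid\p\in\Spec R\}$ and
  \[\FFD(A)\leq\FPD(A)\leq\FFD(A)+1\:.\]
\end{corollary}

\begin{proof}
  Let $M$ have nonzero bounded homology and finite flat dimension $t$.
  As $\Tor$ commutes with filtered colimits, a prime filtration shows
  that $\Tor_t^A(R/\p,M)$ is nonzero for some $\p$. This module embeds
  into $\Tor_t^A(k(\p),M)$, because $\Tor^A_{t+1}(-,M)$ vanishes on
  $R$-modules. Lemma~\ref{lem:ab}(b) now yields
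  $t-\sup M\leq\depth A_\p$. Conversely, let $\bx=x_1,\ldots,x_e$
  generate a prime ideal $\p$. The DG module $K(\bx;C)_\p$ has flat
  dimension $c+e$, and its supremum is $c+e-\depth A_\p$ by
  Lemma~\ref{lem:ab}(a). This proves the formula for $\FFD(A)$. In view
  of Theorem~\ref{thm:main}, the first inequality follows from
  Proposition~\ref{prp:bass} and the second from Lemma~\ref{lem:lower}.
\end{proof}

\begin{example}
  Let $A$ be the Koszul complex on $e$ elements that generate a proper
  ideal $I$ in a commutative noetherian ring $Q$. For a prime ideal
  $\q$ minimal over $I$ one has $\amp A_\q=e-\depth Q_\q$, and hence
  \[
    \FPD(A)=\max\{\dim Q/\q+\depth Q_\q\mid\q\text{ is minimal over }I\}-e\:.
  \]
  If $Q$ is local and Cohen--Macaulay, then this number is $\dim Q-e$,
  regardless of the height of $I$.
\end{example}

We turn to the comparison of the small and big finitistic dimensions.

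\begin{chunk}\label{chk:cm}
  Let $R$ be local with maximal ideal $\m$ and write
  $\depth A=\depth A_\m$. If $\hh(A)$ is bounded, then $A$ is called
  local-Cohen--Macaulay if $\rgam_\m(A)$ and $A$ have the same
  amplitude; see \cite{Sha}. By \cite[Corollary 7.6]{BSSW} this is
  equivalent to the equality $\fpd(A)=\dim R-\amp A$. For bounded
  $\hh(A)$ the value of $\fpd(A)$ is computed in
  \cite[Section 7]{BSSW}; the argument below covers the general case.
\end{chunk}

\begin{theorem}\label{thm:equal}
  Assume that $R$ is local. One has $\fpd(A)=\depth A$, and the
  following conditions are equivalent.
  \begin{itemize}
  \item[(i)] $\fpd(A)=\FPD(A)$.
  \item[(ii)] $\depth A=\dim R/\q+\depth A_\q$ holds for every $\q$ in
    $\Min R$.
  \end{itemize}
  If $\hh(A)$ is bounded, then they are also equivalent to:
  \begin{itemize}
  \item[(iii)] $A$ is local-Cohen--Macaulay, and
    $\amp A-\amp A_\q=\dim R-\dim R/\q$ holds for every $\q$ in
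    $\Min R$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Let $M$ be a DG module of finite projective dimension with $\hh(M)$
  nonzero and finitely generated over $R$. It has a semifree resolution
  with finitely many basis elements in each degree, so the homology of
  $R\lotimes_AM$ is finitely generated. A minimal free resolution of
  this complex shows that $\pd_AM=\sup(k(\m)\lotimes_AM)$ holds, and
  Lemma~\ref{lem:ab}(b) gives $\fpd(A)\leq\depth A$. If
  $\bx=x_1,\ldots,x_e$ generates $\m$, then $K(\bx;C)$ has projective
  dimension $c+e$, so equality holds by Lemma~\ref{lem:ab}(a).

  By Proposition~\ref{prp:bass} each number $\dim R/\q+\depth A_\q$ is
  at least $\depth A$, and by Theorem~\ref{thm:main} the largest of
  them is $\FPD(A)$. Thus (i) and (ii) are equivalent.

  Now let $\hh(A)$ be bounded, and let $\bx$ be a system of parameters
  for $R$. One has
  \[
    \fpd(A)=\dim R-\sup K(\bx;A)\leq\dim R-\amp A\leq\FPD(A)\:.
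  \]
  The equality holds by Lemma~\ref{lem:ab}(a), the first inequality by
  \ref{chk:koszul}(d) and Nakayama's Lemma, and the second by
  Theorem~\ref{thm:main}. In view of \ref{chk:cm}, each of (i) and
  (iii) therefore implies $\depth A=\dim R-\amp A$. Given this
  equality, $A$ is local-Cohen--Macaulay, and the equations in (ii) and
  (iii) are the same by \ref{chk:min}.
\end{proof}

For $R$ equidimensional, condition (iii) says that $A$ is
local-Cohen--Macaulay and all its localizations $A_\p$ have the same
amplitude. No hypothesis on $R$ is needed in the Gorenstein case.

\begin{corollary}
  Assume that $R$ is local and $\hh(A)$ is bounded. If $A$ is
  Gorenstein, that is, of finite injective dimension over itself, then
  one has
  \[\fpd(A)=\FPD(A)=\dim R-\amp A\:.\]
\end{corollary}

\begin{proof}
  As $A$ is a dualizing DG module over itself, $D=\RHom_A(R,A)$ is a
  dualizing complex for $R$; see Yekutieli \cite[Proposition 7.5]{Yek}.
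  The DG $A$-module $R$ has a semifree resolution with finitely many
  basis elements in each degree, and $\hh(A)$ is bounded, so the
  formation of $D$ commutes with localization. Adjunction gives
  $\depth A_\p=-\sup\RHom_{R_\p}(k(\p),D_\p)$ for every $\p$. By
  \cite[Proposition V.7.1]{Har} this number increases by exactly one at
  each step of a saturated chain of prime ideals. Thus condition (ii)
  in Theorem~\ref{thm:equal} holds, and the claim follows from (i),
  (iii), and \ref{chk:cm}.
\end{proof}

\begin{example}
  Every value allowed by the bounds in \cite{BSSW} occurs for a
  local-Cohen--Macaulay DG ring of positive dimension. Let $k$ be a
  field, $d\geq1$, and $1\leq j\leq a$. Consider the trivial extension
  \[
    A=R\ltimes\bigl(\Sigma^aR/(u)\oplus\Sigma^jR/(v)\bigr)
    \quad\text{of}\quad R=k[[u,v,z_1,\ldots,z_{d-1}]]/(uv)\:.
  \]
  The modules $R$, $R/(u)$, and $R/(v)$ have depth $d$, so
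  Lemma~\ref{lem:ab}(a) gives $\fpd(A)=d-a$. The amplitudes at the
  minimal primes $(u)$ and $(v)$ are $a$ and $j$, whence $\FPD(A)=d-j$.
  Omitting the summand $\Sigma^jR/(v)$ one gets Ferraro's example
  \cite{Fer}, which has $\FPD(A)=d$.
\end{example}

\begin{example}
  The equality $\fpd(A)=\FPD(A)$ does not force the amplitude to be
  constant. Set $R=k[[u,v,w]]/(uv,uw)$ and $A=R\ltimes\Sigma R/(u)$.
  The modules $R$ and $R/(u)$ have depth $1$ and $2$, so $\depth A=1$
  holds. The pair $(\dim R/\q,\amp A_\q)$ is $(2,1)$ for $\q=(u)$ and
  $(1,0)$ for $\q=(v,w)$. Thus one has $\fpd(A)=1=\FPD(A)$.
\end{example}

In \cite{BSSW} a DG ring is called noetherian if $\hh_0(A)$ is
noetherian and each module $\hh_i(A)$ is finitely generated. Without
boundedness this is weaker than the hypothesis in \ref{chk:setup}, and
the final example shows that it gives no control over the finitistic
dimensions. The building blocks imitate the mod $p$ homotopy of the
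topological Hochschild homology of $\ZZ$, as computed by B\"okstedt.

\begin{example}\label{exa:infinite}
  There is a commutative DG ring $A$ with $\hh_0(A)=\ZZ$ and $\hh_i(A)$
  finite for all $i>0$, such that $\fpd(A)=\infty=\FPD(A)$ holds.

  For each prime number $p$, let $B^{(p)}$ be the tensor product over
  $\ZZ_{(p)}$ of the polynomial algebra on variables
  $\mu_1,\ldots,\mu_p$ of degree $2p$ and the exterior algebra on
  variables $\lambda_1,\ldots,\lambda_p$ of degree $2p-1$. Give it the
  differential with $\partial\mu_i=p\lambda_i$ and
  $\partial\lambda_i=0$. Let $B_+^{(p)}$ be the part of positive degree
  and set
  \[
    A=\ZZ\oplus\bigoplus_pB_+^{(p)}\:,
  \]
  where elements that belong to different primes multiply to zero. From
  $\partial(\mu_i^j)=jp\mu_i^{j-1}\lambda_i$ and the K\"unneth formula
  it follows that $\QQ\otimes_\ZZ B_+^{(p)}$ is acyclic. Each
  $\hh_i(B_+^{(p)})$ is thus a finitely generated torsion
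  $\ZZ_{(p)}$-module, and so it is finite. Only finitely many primes
  contribute to a given degree, so $\hh(A)$ is as claimed.

  Fix $p$. The group $A$ is torsion-free, so $\bar A=A/pA$ is
  quasi-isomorphic to the cone of multiplication by $p$ on $A$, and
  $\ZZ\lotimes_A\bar A\simeq\FF_p$ holds. As $p$ acts invertibly on the
  summands that belong to other primes, one has
  \[
    \bar A=\FF_p[\mu_1,\ldots,\mu_p]\otimes_{\FF_p}
    {\textstyle\bigwedge}_{\FF_p}(\lambda_1,\ldots,\lambda_p)
  \]
  with zero differential. Form $M=K(\mu_1,\ldots,\mu_p;\bar A)$ over
  $\bar A$ and view it as a DG $A$-module. Its homology is the exterior
  algebra, which is finite, and $\sup M=p(2p-1)$ holds. The complex
  $\ZZ\lotimes_AM\simeq\FF_p\otimes_{\bar A}M$ is a finite direct sum
  of shifts of $\FF_p$, the highest one in degree $p(2p+1)$. Since
  $\pd_\ZZ\FF_p=1$, one gets
  \[
    \pd_AM-\sup M=p(2p+1)+1-p(2p-1)=2p+1\:,
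  \]
  and these numbers are unbounded as $p$ varies.
\end{example}

\end{document}
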